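\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\RA{\mathbb{R}^{\mathcal A}}
\def\va{\varepsilon}
\def\wt{\widetilde}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[On the convergence of distributional limit shapes]
{On distributional limit shapes for i.e.m., their exact range of convergence and invariant distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marmi, Ulcigrai and Yoccoz proved that, under a dual Roth type condition, the graphs of central Birkhoff sums of an interval exchange map (i.e.m.) converge when integrated against H\"older functions. We find the exact range of this convergence. For almost every translation surface, the graphs attached to a relative homology class with backward growth exponent $\nu$ converge against all mean zero $C^\eta$ functions \emph{if and only if} $\nu<\min(\eta,1-\mu_2)$, where $\mu_2$ is the second Kontsevich--Zorich exponent. The difference of the two sides is the optimal exponent for the speed. For $1-\mu_2\le\nu<1$, convergence is restored by subtracting finitely many explicit terms. The convergence results hold on \emph{every} translation surface in almost every direction, in H\"older norms of negative order. We identify the limits with primitives of invariant distributions attached to relative homology classes.
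\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The size of Birkhoff sums over an interval exchange map (i.e.m.) is governed by the Kontsevich--Zorich cocycle, that is, by the matrices of Rauzy--Veech induction. For a typical i.e.m.\ of genus $g$ with $s$ marked points, the normalized Lyapunov exponents are $s-1$ zeros and the numbers $\pm\mu_i$, where $1=\mu_1>\dots>\mu_g>0$. The positive ones give the power laws for the deviations of ergodic averages. These results are due to Zorich \cite{Zo1,Zo2}, Forni \cite{Fo2} and Avila--Viana \cite{AV}.

One can also ask for the \emph{shape} of the sums. Running the induction backwards from a translation surface, one attaches to each relative homology class $\chi$ a sequence of piecewise affine functions $\Omega_n$. They are defined on a fixed union of intervals and plot longer and longer Birkhoff sums (see \S\ref{ss:tiles}). Their behaviour depends on the exponent $\nu=\nu(\chi)\in[-1,1]$ with which $\chi$ grows in the past, measured against the norm $N_n$ of the product of the first $n$ backward matrices. An Oseledets vector of exponent $\mu$ has $\nu=-\mu$. In this paper we determine when, in which sense and how fast the $\Omega_n$ converge.

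\subsection{Limit shapes and their range of convergence}

Two cases have been studied. For \emph{unstable} classes ($\nu<0$) the $\Omega_n$ converge uniformly to a H\"older function. This is the \emph{limit shape} of Marmi, Moussa and Yoccoz \cite{MMY2}, and its increments are the finitely additive measures of Bufetov \cite{Bu}. For \emph{central} classes ($\nu=0$), Marmi, Ulcigrai and Yoccoz proved the following theorem \cite[Theorem 5.6 and Proposition 6.13]{MUY}. Under their dual Roth type condition, $\int\psi\,\Omega_n$ converges for every mean zero $\psi\in C^\eta$ with $\eta>0$. Their proof gives an error $O(N_n^{-\theta\eta/80})$, where $\theta$ is the spectral gap in that condition. We know of no earlier result for \emph{stable} classes ($\nu>0$), for which the functions $\Omega_n$ grow like a power of $N_n$.

It is natural to hope that on a typical surface every class has a distributional limit shape. Our main result, Theorem~\ref{thm:main}, shows exactly how much of this is true. For almost every surface, every class and every $\eta\in[0,1)$,
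\begin{equation}\label{eq:iff}
\int\psi\,\Omega_n\ \text{ converges for all mean zero }\psi\in C^\eta
\iff \nu<\min(\eta,\,1-\mu_2).
\end{equation}
Here $\mu_2:=0$ in genus one. For $\eta>0$ the error is at most $N_n^{\nu-\min(\eta,1-\mu_2)+o(1)}$, and this exponent is optimal. If $g\ge2$ and $\nu\ge1-\mu_2$, the sequence diverges even against smooth functions. For a central class the primitive of the limit is H\"older of every exponent less than one and nowhere differentiable, so the limit is not a measure.

Both behaviours occur in genus two, where $\mu_2=1/3$ in $\mathcal H(2)$ and $\mu_2=1/2$ in $\mathcal H(1,1)$ \cite{Ba}. In the first stratum, a stable class with $\nu=\mu_2$ has a limit shape on $C^\eta$ exactly when $\eta>1/3$. In the second it lies on the threshold and the sequence diverges.

The divergence is finite dimensional. Theorem~\ref{thm:exp} gives, for every class with $\nu<1$, an expansion of $\Omega_n$ whose only divergent terms are explicit multiples of derivatives of H\"older limit shapes. What remains converges in the H\"older space $C^{-\gamma}$ for every positive $\gamma>\nu$, and no $\gamma<\nu$ is possible. This expansion, and the sufficiency in \eqref{eq:iff}, hold for every translation surface in almost every direction. No hyperbolicity is needed, and extra marked points can be placed anywhere, as long as they create no horizontal saddle connection. The necessity in \eqref{eq:iff} is proved only for almost every surface (see Remark~\ref{rem:limits}).

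\subsection{Absolute dual Roth type and invariant distributions}

The results above use the existence of Lyapunov exponents. We also improve the theorem of \cite{MUY} without this assumption. Under a condition implied by dual Roth type, Theorem~\ref{thm:roth} shows that the $\Omega_n$ converge modulo constants in all the spaces $C^{-\gamma}$, $\gamma>0$, if and only if $\nu\le0$. This allows discontinuous and unbounded test functions. It also replaces the exponent $\theta\eta/80$ by any number less than $\theta\eta/2$.

The authors of \cite{MUY} expected their limits to be related to invariant distributions in relative homology. Theorem~\ref{thm:hom} confirms this and characterizes the central limit shape by invariance and regularity. Invariant distributions of translation flows were discovered by Forni, who related them to absolute cohomology and found their Sobolev orders \cite{Fo1,Fo2,Fo3}. They were described in the pseudo-Anosov case by Faure, Gou\"ezel and Lanneau \cite{FGL}. Fr\k{a}czek and Kim \cite{FK} constructed invariant functionals for all Oseledets directions, including the central ones. So our contribution here is the link with the graphs $\Omega_n$, rather than the existence of such distributions.

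\subsection{Outline of the paper}

Section~\ref{s:back} fixes the notation. Section~\ref{s:roth} contains the basic upper and lower estimates and the result under the Roth type condition. Section~\ref{s:exp} gives the expansion, Section~\ref{s:main} proves \eqref{eq:iff}, and Section~\ref{s:hom} gives the homological interpretation. In Appendix~\ref{s:app} we check the hypothesis of the expansion for every surface in almost every direction.

\section{Background material and notations}\label{s:back}

We refer to \cite{Yo} and \cite{MUY} for the constructions recalled in this section.

\subsection{Backward Rauzy--Veech induction}\label{ss:RV}

Let $\pi$ be irreducible combinatorial data on an alphabet $\A$ with $d\ge 2$ letters, and let $\Omega_\pi$ be its antisymmetric matrix. A length vector $\lambda$ and a suspension vector $\tau$ define a translation surface $M=M(\pi,\lambda,\tau)$ of genus $g$, with a set $\Sigma$ of $s=d+1-2g$ marked points. It is a union of rectangles $R_\alpha$ of width $\lambda_\alpha$ and height $q_\alpha$, where $q=-\Omega_\pi\tau$. The rectangle $R_\alpha$ starts on a subinterval $I^t_\alpha$ of a horizontal separatrix segment $I$ and ends on a subinterval $I^b_\alpha$ of $I$.

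\emph{We always assume that $M$ has no horizontal saddle connection.} Then the backward induction never stops and every letter wins infinitely often (\cite[Proposition 4.3]{MUY}, see also \cite{Be}). We count backward steps positively, so our \emph{level} $n\ge0$ is the time $-n$ of \cite{MUY}. At level $n$ the same surface is a union of rectangles $R_\beta(n)$ over a longer segment $I(n)$. Let $w_n$ and $\ell_n$ be the winner and the loser of the step between levels $n$ and $n+1$, and put
\[
B(n,n+1)=\mathrm{Id}+E_{\ell_nw_n},\qquad B(m,n)=B(m,m+1)\cdots B(n-1,n).
\]
For fixed $m$, all entries of $B(m,n)$ are positive when $n$ is large \cite[\S1.2]{MMY1}. For a vector $\chi\in\RA$ and a covector $f$ we write
\[
\chi(n)=B(0,n)^{-1}\chi,\qquad f(n)={}^tB(0,n)f,
\]
so that $\la f(n),\chi(n)\ra=\la f,\chi\ra$. The heights at level $n$ form the vector $q(n)$, and the widths form the covector $\lambda(n)$. Each $q(n)_\beta$ is non-increasing and each $\lambda(n)_\beta$ tends to infinity. The matrices and the heights depend only on $(\pi,\tau)$.

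Let $N_n$ be the sum of the entries of $B(0,n)$. Then $N_n<N_{n+1}\le2N_n$ and $|I(n)|\asymp N_n$. We use the sup norm on $\RA$, and we write
\[
x_n\prec y_n\quad\text{if for every $\va>0$ there is $C_\va$ with }x_n\le C_\va N_n^\va\,y_n .
\]
Constants may depend on the surface, on $\chi$ and on the exponents, but not on the levels. The \emph{backward exponent} of $\chi$ is
\[
\nu(\chi)=\limsup_{n\to\infty}\frac{\log\|\chi(n)\|}{\log N_n}.
\]

\subsection{Homology}

As in \cite[\S\S6.1--6.2]{MUY}, $\RA$ is identified with $H_1(M,\Sigma,\R)$. The coordinate $\chi(n)_\beta$ is the intersection number $i(\chi,\vartheta_\beta(n))$, where the loop $\vartheta_\beta(n)$ crosses $R_\beta(n)$ vertically and closes up along $I(n)$. For each $n$ these loops form a basis of $H_1(M\setminus\Sigma,\mathbb Z)$. The absolute classes form the subspace $H(\pi)=\operatorname{Im}\Omega_\pi$, which is the kernel of the boundary map $\partial$. We have
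\begin{equation}\label{eq:apriori}
c\,\|\partial\chi\|\le\|\chi(n)\|\le CN_n\|\chi\|.
\end{equation}
The first inequality holds because $\partial\chi$ is the image of $\chi(n)$ under one of finitely many linear maps. For the second, write $\chi$ as a combination of fixed saddle connections. A horizontal or vertical segment of length $R$ crosses each of them $O(1+R)$ times, and $\vartheta_\beta(n)$ consists of two such segments of length $O(N_n)$. Since also $\|\chi\|\le N_n\|\chi(n)\|$, we get $-1\le\nu(\chi)\le1$ for $\chi\ne0$.

\subsection{Tiles and the functions $\Omega_n$}\label{ss:tiles}

Let $L_\alpha=[0,q_\alpha]$, seen as a vertical fibre of $R_\alpha$, and let $L=\bigsqcup_\alpha L_\alpha$. The segment $I(n)$ cuts $L$ into intervals, which we call the \emph{tiles of level $n$}. Each of them is a fibre of some $R_\beta(n)$. It then has \emph{type} $\beta$ and length $q(n)_\beta$. From level $n$ to level $n+1$, each tile of type $\ell_n$ is cut into two tiles of types $\ell_n$ and $w_n$, in an order which depends only on $n$. The other tiles do not change. A tile of level $m$ and type $\alpha$ thus contains $B(m,n)_{\alpha\beta}$ tiles of level $n$ and type $\beta$.

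Let $\Omega_n=\Omega_n(\chi)$ be the continuous function on $L$ which vanishes at the origin of each $L_\alpha$ and is affine, with increment $\chi(n)_\beta$, on each tile of level $n$ and type $\beta$. Up to an additive constant on each $L_\alpha$, these are the functions of \cite[\S5.2]{MUY}.

The difference $\Delta_n=\Omega_{n+1}-\Omega_n$ vanishes outside the tiles of level $n$ and type $\ell_n$. On each of these it is the same tent function, with integral
\[
a_n=\pm\tfrac12\bigl(\chi(n)_{\ell_n}\,q(n)_{w_n}-\chi(n)_{w_n}\,q(n)_{\ell_n}\bigr).
\]
The sign is $+$ when the subtile of type $\ell_n$ comes first. Moreover
\begin{equation}\label{eq:tent}
\|\Delta_n\|_\infty\le\|\chi(n+1)\|\le2\|\chi(n)\|.
\end{equation}

\subsection{H\"older spaces of negative order and patterns}\label{ss:spaces}

Throughout the paper $\gamma\in(0,1)$. If $S=DF$ is the distributional derivative of a continuous function on $L$, we write $S(J)$ for the increment of $F$ on an interval $J$. Let $C^{-\gamma}$ be the Banach space of those $S$ for which
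\[
\|S\|_{-\gamma}=\sup_J|S(J)|\,|J|^{\gamma-1}<\infty .
\]
Convergence in $C^{-\gamma}$ is thus convergence of the primitives in $C^{1-\gamma}$. We have
\begin{equation}\label{eq:pair}
|\la S,\psi\ra|\le C\|S\|_{-\gamma}\|\psi\|_{C^\eta}\qquad\text{for }\eta>\gamma .
\end{equation}
Indeed, let $\psi_j$ be obtained by averaging $\psi$ on the dyadic intervals of generation $j$. Then $|\la S,\psi_{j+1}-\psi_j\ra|\le C2^{j\gamma}\|S\|_{-\gamma}\|\psi_{j+1}-\psi_j\|_{L^1}$, and one sums over $j$. This uses only the $L^1$ modulus of continuity of $\psi$. So $C^{-\gamma}$ also acts on functions of bounded variation, and on $|x-x_0|^{-a}$ for $0<a<1-\gamma$.

We call $P\in C^{-\gamma}$ a \emph{pattern of level $k$} if its restrictions to any two tiles of level $k$ and of the same type are translates of each other. These patterns form a closed subspace. It contains the constants, the function $\Delta_k$ and all patterns of higher level. Define $u=u_P\in\RA$ by $u_\alpha=P(L_\alpha)$. Counting tiles gives
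\begin{equation}\label{eq:pattern}
P(J)=u(m)_\beta\quad\text{for every tile $J$ of level $m\le k$ and type }\beta .
\end{equation}

\section{Absolute dual Roth type and applications}\label{s:roth}

In this section we improve \cite[Theorem 5.6]{MUY} without assuming that Lyapunov exponents exist. The estimates of \S\ref{ss:est} and \S\ref{ss:low} are used again later.

\subsection{The condition and the convergence theorem}

\begin{definition}
The pair $(\pi,\tau)$ is \emph{balanced} if $N_n^{-1}\prec q(n)_\beta\prec N_n^{-1}$ for all $\beta$. It is of \emph{absolute dual Roth type} if, in addition, there is $\theta\in(0,1]$ such that
\begin{equation}\label{eq:gap}
\|f(n)\|\le CN_n^{1-\theta}\|f\|\qquad\text{whenever }\la f,q\ra=0 .
\end{equation}
\end{definition}

Inequality \eqref{eq:gap} is condition (b) in the definition of dual Roth type \cite[Definition 4.5]{MUY}. Condition (a) of that definition implies balance, by \cite[Proposition 4.8]{MUY}. So dual Roth type implies absolute dual Roth type. The name reflects the fact that the heights are absolute periods. By duality, \eqref{eq:gap} gives
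\begin{equation}\label{eq:gap2}
\operatorname{dist}(u,\R q)\le CN_n^{1-\theta}\|u(n)\|\qquad\text{for all }u\in\RA .
\end{equation}

\begin{theorem}\label{thm:roth}
Let $(\pi,\tau)$ be of absolute dual Roth type, let $\chi\neq0$ and $\nu=\nu(\chi)$. Let $\overline\Omega_n$ be $\Omega_n$ minus its mean over $L$.
\begin{enumerate}
\item If $\nu<\gamma\theta/2$, then $\overline\Omega_n$ converges in $C^{-\gamma}$, with error $\prec N_n^{\nu-\gamma\theta/2}$.
\item If $\overline\Omega_n$ converges in $C^{-\gamma}$, then $\nu\le\gamma$.
\end{enumerate}
In particular, $\overline\Omega_n$ converges in every $C^{-\gamma}$ if and only if $\nu\le0$.
\end{theorem}

The proof is given in \S\ref{ss:proofroth}.

\subsection{Estimates on tiles}\label{ss:est}

\begin{lemma}\label{lem:sum}
If $(\pi,\tau)$ is balanced, then $\sum_{k\ge n}N_k^{b}\prec N_n^{b}$ for $b<0$, and $\sum_{k\le n}N_k^{b}\prec N_n^{b}$ for $b\ge0$.
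\end{lemma}

\begin{proof}
Consider the steps $k$ with $R\le N_k<2R$. During these steps $\sum_\beta q(k)_\beta$ is at most $CR^{-1+\va}$, and each step decreases it by $q(k)_{w_k}\ge cR^{-1-\va}$. So there are $O(R^{2\va})$ such steps. Sum over dyadic values of $R$.
\end{proof}

The next lemma is a version of the space decomposition of \cite[\S3.8]{MY}.

\begin{lemma}\label{lem:space}
Let $(\pi,\tau)$ be balanced and $b>1-\gamma$. Let $S$ be the derivative of a continuous function on $L$. If $|S(J)|\le AN_m^{-b}$ for all $m$ and all tiles $J$ of level $m$, then $\|S\|_{-\gamma}\le CA$.
\end{lemma}

\begin{proof}
Given an interval $J$, let $J_m$ be the union of the tiles of level $m$ contained in $J$. The intervals $J_m$ increase and fill the interior of $J$. A tile added at level $m+1$ is one of the two pieces of a tile of level $m$ which has an endpoint of $J$ in its interior, and the other piece is not added. So at most two tiles are added at each level. If $m_0$ is the first level with $J_{m_0}\ne\emptyset$, then $|J|\ge cN_{m_0}^{-1-\va}$. For small $\va$, Lemma~\ref{lem:sum} gives
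\[
|S(J)|\le2A\sum_{m\ge m_0}N_m^{-b}\le CAN_{m_0}^{-b+\va}\le CA|J|^{1-\gamma}.\qedhere
\]
\end{proof}

We will check balance with the following criterion.

\begin{lemma}\label{lem:crit}
Suppose that $q(n_j)_\beta\asymp N_{n_j}^{-1}$ for all $\beta$, along an increasing sequence with $\log N_{n_{j+1}}/\log N_{n_j}\to1$. Then $(\pi,\tau)$ is balanced, and every $\nu(\chi)$ can be computed along $(n_j)$.
\end{lemma}

\begin{proof}
Balance follows from the monotonicity of the heights. For $n_j\le n\le n_{j+1}$, the relation $q(n_j)=B(n_j,n)q(n)$ then gives $\|B(n_j,n)\|\prec1$. The same holds for the inverse matrix, since the determinant is $1$.
\end{proof}

\subsection{Shapes and a lower bound}\label{ss:low}

\begin{definition}
An element $S$ of some $C^{-\gamma}$ is a \emph{shape of $\chi$} if, for every $n$, $S-\Omega_n(\chi)$ is a pattern of level $n$.
\end{definition}

For $k\ge n$ the function $\Omega_k-\Omega_n$ is a pattern of level $n$. Hence, if each $P_k$ is a pattern of all levels, any limit in $C^{-\gamma}$ of $\Omega_k-P_k$ is a shape of $\chi$.

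Tiles and shapes do not depend on $\lambda$. In this subsection we choose $\lambda$ with rationally independent coordinates. Then the partitions $(I^t_\beta(n))$ and $(I^b_\beta(n))$ have no common endpoint inside $I(n)$. We say that $n$ is \emph{far from} $m$ if, for some $m'\in[m,n]$, the matrix $B(m,m')$ is positive and $\min_\beta\lambda(n)_\beta>|I(m')|$. Given $m$, all large $n$ are far from $m$.

\begin{lemma}\label{lem:osc}
Let $S$ be a shape of $\chi$ and let $n$ be far from $m$. Then every tile of level $m$ contains adjacent tiles $J,J'$ of level $n$ such that
\[
\Bigl|\frac{S(J')}{|J'|}-\frac{S(J)}{|J|}\Bigr|\ge\frac{\|\chi(n)\|}{2d}.
\]
\end{lemma}

\begin{proof}
Let $\delta$ be the largest such difference inside the given tile. For a tile $J=[x,x']$ of level $n$ and type $\beta$, the number $y_\beta=S(J)/|J|-\Omega_n(x)$ depends only on $\beta$. If $J$ is followed by a tile $J'$ of type $\beta'$, the difference of the two means is $\chi(n)_\beta+y_{\beta'}-y_\beta$.

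Suppose that the open intervals $I^b_\beta(n)$ and $I^t_{\beta'}(n)$ meet. Their intersection is not contained in $I(m')$, because its right endpoint is at distance at least $\min_\alpha\lambda(n)_\alpha$ from the origin. So the fibres of some rectangle of level $m'$ pass directly from $R_\beta(n)$ to $R_{\beta'}(n)$. The given tile contains tiles of level $m'$ of all types. Therefore $|\chi(n)_\beta+y_{\beta'}-y_\beta|\le\delta$.

Define step functions on $I(n)$ by $Y^t=y_\beta$ on $I^t_\beta(n)$ and $Y^b=y_\beta-\chi(n)_\beta$ on $I^b_\beta(n)$. We have shown that $|Y^t-Y^b|\le\delta$. The function $Y^b$ is continuous at each jump of $Y^t$, so these jumps are at most $2\delta$. Hence $|y_\beta-y_{\beta'}|\le2(d-1)\delta$ for all $\beta,\beta'$. It follows that $|\chi(n)_\beta|\le(2d-1)\delta$ for all $\beta$.
\end{proof}

\begin{corollary}\label{cor:order}
Let $(\pi,\tau)$ be balanced. If a shape of $\chi$ is of class $C^{-\gamma}$ on some interval, then $\nu(\chi)\le\gamma$.
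\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:osc} to a tile contained in the interval. The means over its subtiles of level $n$ are $\prec N_n^\gamma$ in absolute value.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:roth}}\label{ss:proofroth}

Part (2) follows from Corollary~\ref{cor:order}, since the limit is a shape. For (1), let $P$ be a pattern of level $k$ with $\|P\|_\infty\le1$. Let $p$ be its mean over $L$ and $u=u_P$. The coordinates of $u-pq$ add up to zero, and $\|u(k)\|\prec N_k^{-1}$ by \eqref{eq:pattern}. So \eqref{eq:gap2} gives
\[
\|u-pq\|\le C\operatorname{dist}(u,\R q)\prec N_k^{-\theta}.
\]
Let $J$ be a tile of level $m$. We always have $|\int_J(P-p)|\le2|J|\le CN_m^{-1+\va}$. If $m\le k$, then \eqref{eq:pattern} and \eqref{eq:apriori} also give the bound $CN_mN_k^{-\theta+\va}$. Let $0<\gamma'<\gamma$. The geometric mean of the two bounds, with weights $1-\gamma'/2$ and $\gamma'/2$, yields
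\[
\Bigl|\int_J(P-p)\Bigr|\le CN_k^{-\gamma'\theta/2+\va}N_m^{\gamma'-1+\va}.
\]
For $m>k$ this follows from the first bound alone. Apply Lemma~\ref{lem:space} with $\va<\gamma-\gamma'$. As $\gamma'$ is arbitrary, we get $\|P-p\|_{-\gamma}\prec N_k^{-\gamma\theta/2}$, uniformly in $P$. By \eqref{eq:tent}, $\|\overline\Omega_{k+1}-\overline\Omega_k\|_{-\gamma}\prec N_k^{\nu-\gamma\theta/2}$, and Lemma~\ref{lem:sum} concludes the proof. \qed

\section{Distributional limit shapes for regular data}\label{s:exp}

When Lyapunov exponents exist, we can describe $\Omega_n$ for every class with $\nu<1$.

\subsection{Regular data}

The following definition adapts Lyapunov's classical notion of regularity.

\begin{definition}
The pair $(\pi,\tau)$ is \emph{regular} if it is balanced and $\RA$ has a basis $v_1,\dots,v_d$ whose exponents $\nu_i=\nu(v_i)$ add up to zero.
\end{definition}

We order the basis so that $\nu_1\le\dots\le\nu_d$, and denote by $f_1,\dots,f_d$ the dual basis. The determinant of $v_1(n),\dots,v_d(n)$ is constant, so Cramer's rule gives
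\begin{equation}\label{eq:reg}
\|v_i(n)\|\prec N_n^{\nu_i},\qquad\|f_i(n)\|\prec N_n^{-\nu_i}.
\end{equation}
Since pairings do not depend on $n$, it follows that $\|f_i(n)\|=N_n^{-\nu_i+o(1)}$ and that, for $\chi\ne0$,
\[
\|\chi(n)\|=N_n^{\nu(\chi)+o(1)},\qquad\nu(\chi)=\max\{\nu_i:\la f_i,\chi\ra\ne0\}.
\]
As $\nu(q)=-1$ is the least possible exponent, we may and do take $v_1=q$.

\begin{proposition}\label{prop:every}
Let $M$ be any translation surface, and let $\mu_1\ge\dots\ge\mu_g\ge0$ be the Kontsevich--Zorich exponents of its $SL(2,\R)$ orbit closure. For almost every rotation of $M$ the following holds. Add any finite set of marked points which creates no horizontal saddle connection, and write the surface as $M(\pi,\lambda,\tau)$. Then $(\pi,\tau)$ is regular. The basis can be chosen with $2g$ vectors in $H(\pi)$, of exponents $\pm\mu_1,\dots,\pm\mu_g$, and $s-1$ vectors of exponent $0$.
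\end{proposition}

The proof is in Appendix~\ref{s:app}. Here $\mu_2<\mu_1=1$ by \cite{Fo2}. By \eqref{eq:reg}, these data are therefore also of absolute dual Roth type, with any $\theta<1-\mu_2$.

\subsection{H\"older limit shapes}\label{ss:holder}

We recall the objects of \cite{MMY2,Bu}. Let $(\pi,\tau)$ be balanced and $\nu(v)<0$. By \eqref{eq:tent} and Lemma~\ref{lem:sum}, $\Omega_n(v)$ converges uniformly to a function $\Phi_v$. We have $D\Phi_v(J)=v(n)_\beta$ for every tile $J$ of level $n$ and type $\beta$. By Lemma~\ref{lem:space}, $D\Phi_v\in C^{-\gamma}$ whenever $\nu(v)<\gamma-1$. It is a pattern of all levels, and $D\Phi_q=1$.

Every interval contains tiles of all types of some level. So the linear map $v\mapsto D\Phi_v$ is injective, even after restriction to an interval. For regular data and $\nu_i<0$ we write $\Phi_i=\Phi_{v_i}$.

\subsection{The expansion}

\begin{theorem}\label{thm:exp}
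Let $(\pi,\tau)$ be regular, and let $\chi\ne0$ have exponent $\nu<1$. For each $i$ with $\nu_i<0$, put
\[
c_i(n)=\sum_{k<n}a_kf_i(k)_{\ell_k}\ \text{ if }\nu_i\le\nu-1,\qquad
c_i(n)=-\sum_{k\ge n}a_kf_i(k)_{\ell_k}\ \text{ otherwise}.
\]
Then $|c_i(n)|\prec N_n^{\nu-1-\nu_i}$. There is a shape $\Omega_\infty$ of $\chi$ such that, for every $\gamma\in(0,1)$ with $\gamma>\nu$,
\begin{equation}\label{eq:exp}
\Bigl\|\Omega_n-\Omega_\infty-\sum_{\nu_i<\gamma-1}c_i(n)D\Phi_i\Bigr\|_{-\gamma}\prec N_n^{\nu-\gamma}.
\end{equation}
If $\gamma<\nu$, there is no interval on which $\Omega_\infty$ is of class $C^{-\gamma}$.
\end{theorem}

The term $i=1$ in \eqref{eq:exp} is a constant, and the other terms are $\prec N_n^{\nu-1-\nu_2}$. So we obtain at once:

\begin{corollary}\label{cor:conv}
If $\nu<\min(\gamma,1+\nu_2)$, then $\Omega_n-c_1(n)$ converges to $\Omega_\infty$ in $C^{-\gamma}$, with error $\prec N_n^{\nu-\min(\gamma,1+\nu_2)}$. In the setting of Proposition~\ref{prop:every}, this minimum equals $\min(\gamma,1-\mu_2)$.
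\end{corollary}

The theorem rests on the next lemma. It is a transposed form of the expansions of ergodic integrals in \cite{Fo2,Bu}.

\begin{lemma}\label{lem:key}
Let $(\pi,\tau)$ be regular. Uniformly over bounded patterns $P$ of level $k$, the numbers $t_i=\la f_i,u_P\ra$ satisfy
\[
|t_i|\prec\|P\|_\infty N_k^{-1-\nu_i},\qquad
\Bigl\|P-\sum_{\nu_i<\gamma-1}t_iD\Phi_i\Bigr\|_{-\gamma}\prec\|P\|_\infty N_k^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Assume $\|P\|_\infty\le1$. The first bound follows from $t_i=\la f_i(k),u_P(k)\ra$, \eqref{eq:pattern} and \eqref{eq:reg}. Let $Q$ be the difference in the second bound. Choose $\gamma'<\gamma$ so close to $\gamma$ that $\nu_i<\gamma-1$ implies $\nu_i<\gamma'-1$. For a tile $J$ of level $m$ and type $\beta$,
\[
Q(J)=\begin{cases}
\sum_{\nu_i\ge\gamma-1}t_i\,v_i(m)_\beta&\text{if }m\le k,\\[3pt]
P(J)-\sum_{\nu_i<\gamma-1}t_i\,v_i(m)_\beta&\text{if }m>k.
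\end{cases}
\]
Up to a factor $C(N_kN_m)^\va$, the term of index $i$ is bounded by
\[
N_k^{-1-\nu_i}N_m^{\nu_i}=N_k^{-\gamma'}N_m^{\gamma'-1}\,(N_m/N_k)^{\nu_i+1-\gamma'}.
\]
The term $P(J)$ has the same bound with $\nu_i=-1$. In both cases the last factor is at most $1$. Lemma~\ref{lem:space} gives $\|Q\|_{-\gamma}\le CN_k^{-\gamma'+\va}$, and $\gamma'$ is arbitrarily close to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Apply Lemma~\ref{lem:key} to $P=\Delta_k$. The only nonzero coordinate of $u_P(k)$ is $a_k$, in position $\ell_k$. So $t_i=a_kf_i(k)_{\ell_k}$, and the bound on $c_i(n)$ follows from \eqref{eq:tent} and Lemma~\ref{lem:sum}.

In both cases $c_i(k+1)-c_i(k)=t_i$. Hence the increments of the sequence $\Omega_k-\sum_{\nu_i<\gamma-1}c_i(k)D\Phi_i$ have norm $\prec N_k^{\nu-\gamma}$ in $C^{-\gamma}$. By Lemma~\ref{lem:sum} it converges at the stated speed, and its limit is a shape of $\chi$. Increasing $\gamma$ only adds indices with $\nu_i>\nu-1$, for which $c_i(n)\to0$. So the limit does not depend on $\gamma$. The last assertion is Corollary~\ref{cor:order}.
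\end{proof}

\section{The exact range of convergence}\label{s:main}

We now show that, for almost every surface, Corollary~\ref{cor:conv} is optimal, including the boundary cases.

\begin{theorem}\label{thm:main}
Let $\pi$ be irreducible, and let $\mu_2$ be the second normalized exponent of its Rauzy class, with $\mu_2=0$ if $g=1$. For almost every $\tau$, the pair $(\pi,\tau)$ is regular, and the following holds for all $\chi\notin\R q$, $\alpha\in\A$ and $\eta\in[0,1)$. Put $\nu=\nu(\chi)$ and $\rho=\min(\eta,1-\mu_2)$.
\begin{enumerate}
\item The sequence $\int_{L_\alpha}\psi\,\Omega_n$ converges for every mean zero $\psi\in C^\eta(L_\alpha)$ if and only if $\nu<\rho$.
\item If $\nu<\rho$ and $\eta>0$, the error is $\prec\|\psi\|_{C^\eta}N_n^{\nu-\rho}$. For some $\psi$ the exponent $\nu-\rho$ cannot be lowered.
\item If $g\ge2$ and $\nu\ge1-\mu_2$, the sequence diverges for some smooth mean zero $\psi$ supported in the interior of $L_\alpha$.
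\item If $\nu=0$, the primitive of $\Omega_\infty$ has a finite derivative at no point.
\end{enumerate}
\end{theorem}

For $\chi\in\R q$ the sequence $\Omega_n$ is constant, so \eqref{eq:iff} holds in that case too.

\subsection{Good times}

We use three known facts.
\begin{itemize}
\item The backward induction on projectivized triples $(\pi,\lambda,\tau)$ is conservative and ergodic for an invariant measure equivalent to Lebesgue measure \cite{Ve}. Zorich's acceleration is an induced map of finite measure over which the cocycle and its inverse are log-integrable \cite{Zo1}. The same then holds for the return map to any subset of positive measure of its domain.
\item The normalized exponents $\pm\mu_i$ on $H(\pi)$ are nonzero and simple \cite{Fo2,AV}. The other $s-1$ exponents are zero.
\item Over an ergodic probability preserving map, the Birkhoff sums of an integrable function of mean zero accumulate at $0$ almost surely (Atkinson \cite{At}).
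\end{itemize}

\begin{lemma}\label{lem:good}
For almost every $(\lambda,\tau)$, the pair $(\pi,\tau)$ is regular for a basis $(v_i)$ of Oseledets vectors. There are an integer $K$, a constant $c>0$ and an infinite set $G$ of levels with the following properties.
\begin{enumerate}
\item[(a)] If $n\in G$, then $n+K$ is far from $n$. For $n\le k\le n+K$ and all $\alpha,\beta$,
\[
c\le N_k\,q(k)_\beta\le c^{-1},\qquad B(0,k)_{\alpha\beta}\ge cN_k .
\]
\item[(b)] If $g\ge2$, then $|f_2(k)_\beta|\ge c\|f_2(n)\|$ for the same $n,k,\beta$.
\item[(c)] If $\nu_i>0$, then $\|v_i(n)\|\ge cN_n^{\nu_i}$ for infinitely many $n\in G$. If also $g\ge2$, then $\|v_i(n)\|\,\|f_2(n)\|\ge cN_n^{\nu_i+\mu_2}$ for infinitely many $n\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take vectors $v_i$ in the two-sided Oseledets splitting, ordered by increasing backward exponent. Then $v_1$ is proportional to $q$ and $f_1$ to $\lambda$.

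We first show that, for $g\ge2$, almost surely no coordinate of $f_2$ vanishes. A similar argument appears in \cite[\S3.4]{MMY2}. The plane $E$ spanned by $f_1$ and $f_2$ consists of the covectors which decay at normalized rate at least $\mu_2$ under the \emph{forward} induction. So it depends only on $(\pi,\lambda)$. It meets $\ker\Omega_\pi$ trivially, since $\ker\Omega_\pi$ annihilates $v_1,v_2\in H(\pi)$. As $\lambda_\beta\neq0$, the set $\{f\in E:f_\beta=0\}$ is a line $\R p$, which depends only on $(\pi,\lambda)$. If $f_2\in\R p$, then $\la p,\Omega_\pi\tau\ra=-\la p,q\ra=0$. This is a nontrivial linear equation for $\tau$, so the claim follows from Fubini's theorem.

Almost surely, then, no coordinate of any $f_2(k)$ vanishes. We can therefore choose $K$ and a set $Y$ of positive measure in the domain of Zorich's acceleration with two properties. On $Y$, the level $K$ is far from $0$. For $0\le k\le K$, the coordinates of each of $\lambda(k)$, $q(k)$ and (if $g\ge2$) $f_2(k)$ have ratios which are bounded uniformly on $Y$. Let $G=\{n_j\}$ be the set of large times at which the backward orbit visits $Y$.

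Property (b) is now clear. The bounds on $q(k)$ hold because $\la\lambda(k),q(k)\ra$ is constant and $\|\lambda(k)\|\asymp N_k$. Fix $m$ with $B(0,m)$ positive. For $k\ge m$ the entries of the column $\beta$ of $B(0,k)$ are comparable with each other, hence with $\lambda(k)_\beta$. This proves (a). The sequence $j^{-1}\log N_{n_j}$ has a positive limit, so Lemma~\ref{lem:crit} and Oseledets' theorem give regularity.

For (c), note that the lines $\R v_i$ and $\R f_2$ are equivariant. So the increments between consecutive visits of
\[
\log\frac{\|v_i(n)\|}{\|\lambda(n)\|^{\nu_i}}\qquad\text{and of}\qquad
\log\frac{\|v_i(n)\|\,\|f_2(n)\|}{\|\lambda(n)\|^{\nu_i+\mu_2}}
\]
are given by two integrable functions on $Y$. Both have mean zero, by the definition of the exponents. Apply Atkinson's theorem to each of them.
\end{proof}

By Fubini's theorem, for almost every $\tau$ we can fix $\lambda$, with rationally independent coordinates, for which Lemma~\ref{lem:good} holds. For $n\le k\le n+K$ we have $N_k\asymp N_n$ and $\|\chi(k)\|\asymp\|\chi(n)\|$. Below, the value of $c>0$ may change from line to line.

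\begin{lemma}\label{lem:area}
Let $\chi\notin\R q$. For every large $n\in G$ there is $k=k(n)\in[n,n+K)$ such that $|a_k|\ge c\|\chi(n)\|/N_n$.
\end{lemma}

\begin{proof}
Put $n'=n+K$. The slopes of $\Omega_{n'}$ are the numbers $\chi(n')_\beta/q(n')_\beta$. The largest in absolute value is comparable with $N_n\|\chi(n)\|$, which tends to infinity because $\nu(\chi)>-1$. Their average with weights $\lambda(n')_\beta\, q(n')_\beta$ is the constant $\la\lambda,\chi\ra/\la\lambda,q\ra$. So two of the slopes differ by at least $cN_n\|\chi(n)\|$.

A tile of level $n$ contains tiles of level $n'$ of all types, and $\Omega_n$ is affine on it. Hence $\Omega_{n'}-\Omega_n=\sum_{n\le k<n'}\Delta_k$ has somewhere a slope of size at least $cN_n\|\chi(n)\|$, and so has one of the $\Delta_k$. Both sides of its tent have width at least $c/N_n$. This gives the bound on $a_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

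\emph{Convergence.} If $\eta=0$ and $\nu<0$, the $\Omega_n$ converge uniformly. If $\eta>0$ and $\nu<\rho$, use Corollary~\ref{cor:conv} and \eqref{eq:pair} with $\gamma<\eta$ arbitrarily close to $\eta$. This gives the sufficiency in (1) and the upper bound in (2).

\smallskip
\emph{A rough test function.} Let $0<\eta<1$ and let $G'\subset G$ be infinite. We construct a mean zero $\psi\in C^\eta(L_\alpha)$ such that
\begin{equation}\label{eq:rough}
\Bigl|\int_{L_\alpha}\psi\,\Delta_{k(n)}\Bigr|\ge cN_n^{-\eta}\|\chi(n)\|\quad\text{for infinitely many }n\in G'.
\end{equation}
For $k=k(n)$ write $\Delta_k=h_k\Lambda_k$, where $\Lambda_k$ consists of tents of height $1$. Lemma~\ref{lem:area} gives $|h_k|\ge c\|\chi(n)\|$. Let $m_k$ be the mean of $\Lambda_k$ on $L_\alpha$, and put $\psi_k=N_k^{-\eta}(\Lambda_k-m_k)$. On a tile of type $\ell_k$ the values of $\Lambda_k$ are uniformly distributed in $[0,1]$. So, by Lemma~\ref{lem:good}(a),
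\[
\Bigl|\int_{L_\alpha}\psi_k\Delta_k\Bigr|=\frac{|h_k|}{N_k^{\eta}}\int_{L_\alpha}(\Lambda_k-m_k)^2
\ge\frac{|h_k|}{N_k^{\eta}}\,\frac{B(0,k)_{\alpha\ell_k}\,q(k)_{\ell_k}}{12}\ge cN_n^{-\eta}\|\chi(n)\|.
\]
We have $\|\psi_k\|_\infty\le N_k^{-\eta}$, and $\psi_k$ is $CN_k^{1-\eta}$-Lipschitz. Thus $\psi=\sum_j\pm\psi_{k_j}$ belongs to $C^\eta$ whenever $N_{k_{j+1}}\ge2N_{k_j}$. Choose the $k_j\in k(G')$ so sparse that
\[
\sum_{i>j}\|\psi_{k_i}\|_\infty\|\Delta_{k_j}\|_{L^1}\le\frac12\Bigl|\int\psi_{k_j}\Delta_{k_j}\Bigr| .
\]
Then choose the signs one at a time, so that the terms with $i<j$ and the term with $i=j$ do not contribute to $\int\psi\,\Delta_{k_j}$ with opposite signs. This gives \eqref{eq:rough}.

\smallskip
\emph{A smooth test function.} Let $g\ge2$. By \S\ref{ss:holder}, $D\Phi_2$ is not constant on $L_\alpha$. So there is a smooth mean zero $\psi$, supported in the interior of $L_\alpha$, with $\la D\Phi_2,\psi\ra=1$. Take $\gamma$ slightly larger than $1-\mu_2$, so that $\nu_i<\gamma-1$ exactly for $i=1,2$. By Lemma~\ref{lem:key}, \eqref{eq:tent} and \eqref{eq:pair}, for $k=k(n)$,
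\[
\Bigl|\int\psi\,\Delta_k-a_kf_2(k)_{\ell_k}\Bigr|\prec\|\chi(n)\|N_n^{-\gamma}.
\]
Now $\|f_2(n)\|=N_n^{\mu_2+o(1)}$ and $\mu_2-1>-\gamma$. So Lemmas~\ref{lem:good}(b) and~\ref{lem:area} give
\begin{equation}\label{eq:smooth}
\Bigl|\int\psi\,\Delta_{k(n)}\Bigr|\ge cN_n^{-1}\|\chi(n)\|\,\|f_2(n)\|\quad\text{for all large }n\in G.
\end{equation}

\smallskip
\emph{Speed and divergence.} The right sides of \eqref{eq:rough} and \eqref{eq:smooth} are $N_n^{\nu-\eta+o(1)}$ and $N_n^{\nu-1+\mu_2+o(1)}$. The left sides are increments of the sequence $\int\psi\,\Omega_n$. This proves the optimality in (2).

Let $\nu>0$. Then $\nu=\nu_i$ for a single $i$, and $\|\chi(n)\|\asymp\|v_i(n)\|$. If $g\ge2$ and $\nu\ge1-\mu_2$, then \eqref{eq:smooth} and Lemma~\ref{lem:good}(c) show that the increments do not tend to zero. This proves (3). If $\nu\ge\eta>0$, the same follows from \eqref{eq:rough}, with $G'$ given by Lemma~\ref{lem:good}(c). Divergence for a small $\eta>0$ also covers the case $\nu>\eta=0$. In (1), only the case $\nu=\eta=0$ remains.

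\smallskip
\emph{Central classes.} Let $\nu=0$. Then $\chi\notin H(\pi)$, so $\|\chi(n)\|\ge c$ by \eqref{eq:apriori}. Let $F$ be the primitive of $\Omega_\infty$, let $x\in L$ and $n\in G$. Apply Lemma~\ref{lem:osc} to a tile of level $n$ containing $x$. It gives two tiles of level $n+K$ on which the difference quotients of $F$ differ by at least $c$. Their lengths are comparable with $N_n^{-1}$, and their distance from $x$ is $O(N_n^{-1})$. If $F$ had a finite derivative at $x$, both quotients would tend to it. This proves (4).

Finally, suppose that $\int\psi\,\Omega_n$ converges for every continuous mean zero $\psi$ on $L_\alpha$. By the Banach--Steinhaus theorem, the functions $\Omega_n$ minus their means are bounded in $L^1(L_\alpha)$. Then $F$ has bounded variation on $L_\alpha$, and this contradicts (4). \qed

\begin{remark}\label{rem:limits}
For any regular data and $\nu<1$, Theorem~\ref{thm:exp} and \S\ref{ss:holder} give an exact criterion. The $\Omega_n$ converge against all smooth mean zero functions on $L_\alpha$ if and only if the series $\sum_ka_kf_i(k)_{\ell_k}$ converges for each $i\ge2$ with $\nu_i\le\nu-1$. We have not proved that one of these series must diverge, when $\nu\ge1-\mu_2$, on \emph{every} surface in almost every direction. The expansion also leaves out the classes with $\nu=1$. By Corollary~\ref{cor:order}, they have no shape in any $C^{-\gamma}$ with $\gamma<1$.
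\end{remark}

\section{Homological interpretation}\label{s:hom}

In this section we identify shapes with primitives of invariant distributions of the horizontal flow. We assume that $(\pi,\tau)$ is balanced.

\subsection{Shapes and invariant distributions}

Let $\wt M$ be the universal cover of $M\setminus\Sigma$ and let $y$ be the vertical coordinate. Fix a lift $\wt I$ of the open segment $I$, and let $\wt I(n)\supset\wt I$ be the lift of $I(n)$.

\begin{definition}
A \emph{potential of $\chi$ of order $\gamma$} is a distribution $W$ on $\wt M$ such that:
\begin{enumerate}
\item near each point, $W$ depends only on $y$ and is of class $C^{-\gamma}$;
\item $W\circ\sigma=W+i(\chi,\sigma)$ for each deck transformation $\sigma$;
\item on the lifts of the open rectangles $R_\alpha$ which start on $\wt I$, $W$ is given by an element of $C^{-\gamma}$ on $L$, called its \emph{profile}.
\end{enumerate}
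\end{definition}

The derivative $\partial_yW$ descends to a distribution on $M\setminus\Sigma$ which is invariant under the horizontal flow. The current $dW=(\partial_yW)\,dy$ is closed, and its class in $H^1(M\setminus\Sigma,\R)\cong H_1(M,\Sigma,\R)$ is $\chi$.

\begin{theorem}\label{thm:hom}
Taking the profile is a bijection from the potentials of $\chi$ of order $\gamma$ onto the shapes of $\chi$ in $C^{-\gamma}$. Two such shapes differ by some $D\Phi_v$ with $\nu(v)\le\gamma-1$.

If $(\pi,\tau)$ is of absolute dual Roth type, $\nu(\chi)\le0$ and $\gamma<\theta$, then $\chi$ has exactly one potential of order $\gamma$ up to an additive constant. Its profile is the limit shape $\lim\overline\Omega_n$.
\end{theorem}

\begin{proof}
Let $W_n$ be the function on $\wt M$ which equals $i(\chi,\sigma)$ on $\sigma\wt I(n)$ and is affine along the fibres of the lifted rectangles of level $n$. It satisfies (2), and it depends only on $y$ in each of these rectangles. Since $\chi(n)_\beta=i(\chi,\vartheta_\beta(n))$, it is given by $\Omega_n$ on the rectangles in (3).

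Let $W$ be a potential with profile $S$. Then $W-W_n$ descends to $M\setminus\Sigma$ and depends only on $y$ in each $R_\beta(n)$. So $S-\Omega_n$ is a pattern of level $n$, and $S$ is a shape. By (2), $S$ determines $W$ on all the lifted open rectangles of level $0$. It then determines $W$ everywhere by (1), since no nonzero element of $C^{-\gamma}$ has finite support.

Conversely, let $S$ be a shape. Define $W$ on the lifted fibres of level $0$ by $S$ and (2). Extend it along vertical leaves by gluing the primitives continuously. As $S$ is a shape, $W-W_n$ is the same on all fibres of level $n$ of a given type. So $W$ satisfies (1) away from the vertical sides of the rectangles of level $n$. These sides lie within distance $2\|q(n)\|$ of $\Sigma$, and $\|q(n)\|\to0$. Hence (1) holds everywhere.

The difference $P$ of two shapes is a pattern of all levels. Put $v=u_P$. By \eqref{eq:pattern}, $\|v(n)\|\prec N_n^{\gamma-1}$, and $P$ agrees with $D\Phi_v$ on all tiles. So $P=D\Phi_v$. If \eqref{eq:gap} holds and $\gamma<\theta$, then \eqref{eq:gap2} gives $v\in\R q$, so $P$ is constant. Existence for $\nu(\chi)\le0$ is given by Theorem~\ref{thm:roth}.
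\end{proof}

\subsection{The cohomological equation with nonzero boundary}

The theorem of \cite{MUY} on the cohomological equation requires the datum to lie in the kernel of the boundary operator $\partial$. Central limit shapes describe the solutions outside this kernel.

\begin{corollary}
Let $M$ be a translation surface whose orbit closure has $\mu_g>0$. For almost every direction, let $T$ be the return map of the directional flow to a segment in good position. Let $\varphi$ be $C^r$, $r>1$, on the closure of each exchanged interval, with $\int D\varphi=0$. Then
\[
\varphi=\varphi_1+\psi\circ T-\psi,
\]
where $\varphi_1$ is piecewise constant, $\partial\varphi_1=0$, and $\psi$ is a H\"older function plus the restriction of a potential of a class with $\nu\le0$. In particular $\psi$ is of class $C^{-\gamma}$ for every $\gamma>0$.
\end{corollary}

\begin{proof}
When $\partial\varphi=0$, this holds with $\psi$ H\"older by \cite[Theorem 3.14 and Corollary 3.19]{MUY}. In general the coordinates of $\partial\varphi$ add up to $\int D\varphi=0$. So $\partial\varphi=\partial\varphi_0$ for a piecewise constant $\varphi_0$ \cite[Proposition 2.3]{MUY}. Rotate $M$ so that the flow is horizontal. The values of $\varphi_0$ are the intersection numbers of a relative class $\chi$ with the return loops of $T$. By Proposition~\ref{prop:every} we can add an absolute class, which does not change $\partial\varphi_0$, to obtain $\nu(\chi)\le0$. Let $\psi_0$ be the restriction of $-W$ to a lift of the segment, where $W$ is the potential of Theorem~\ref{thm:hom}. Properties (1) and (2) give $\psi_0\circ T-\psi_0=\varphi_0$. Apply the first case to $\varphi-\varphi_0$.
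\end{proof}

\appendix

\section{Regularity in almost every direction}\label{s:app}

We prove Proposition~\ref{prop:every}. Normalize $M$ to have area one and at least one marked point. Let $\mathcal M$ be its orbit closure and $g_t=\operatorname{diag}(e^t,e^{-t})$. By Chaika and Eskin \cite[Theorems 1.1 and 1.2]{CE}, after almost every rotation of $M$ two things hold. The orbit $(g_{-t}M)_{t\ge0}$ equidistributes for a probability measure with support $\mathcal M$. And $H^1(M,\R)$ has a basis whose vectors grow along this orbit at the exact exponential rates $\pm\mu_1,\dots,\pm\mu_g$. (Their statements concern $g_t$, which is conjugate to $g_{-t}$ by a rotation.) Neither property involves the extra marked points.

\subsection{Balance}

As in \cite[\S1.2.2]{CE}, we use the visits of the orbit to a fixed open set. Choose $M_0\in\mathcal M$ with no horizontal or vertical saddle connection. We claim that there are a small neighbourhood $U$ of $M_0$ and a constant $C$ such that, on each surface in $U$:
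\begin{enumerate}
\item[(i)] every vertical segment of length $C$ meets every horizontal segment of length $1$;
\item[(ii)] no loop consists of a horizontal segment of length at most $2$ and a vertical segment of length in $(0,1/C)$.
\end{enumerate}

Suppose that (i) fails along surfaces tending to $M_0$, with $C\to\infty$. A subsequence of the segments converges to a horizontal path of length $1$ and an infinite vertical path in $M_0$. Since $M_0$ has no vertical saddle connection, the vertical path contains a regular half-leaf, and this half-leaf is dense. It crosses the horizontal path at a regular interior point. The crossing persists on nearby surfaces, a contradiction.

Suppose that (ii) fails in the same way. The loops have nonzero holonomy, so they are not contractible and their lengths are bounded below. A subsequence converges to a closed horizontal path of positive length in $M_0$. This is impossible, and the claim is proved.

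By equidistribution there are times $t_j$ with $g_{-t_j}M\in U$, $t_{j+1}\ge t_j+1$ and $t_{j+1}/t_j\to1$. Since $|I(n+1)|\le2|I(n)|$, for large $j$ there is $n_j$ with $1\le e^{-t_j}|I(n_j)|\le2$. Apply (i) to the fibres of $R_\beta(n_j)$ and (ii) to the loops $\vartheta_\beta(n_j)$. We get $q(n_j)_\beta\asymp e^{-t_j}\asymp N_{n_j}^{-1}$. By Lemma~\ref{lem:crit}, $(\pi,\tau)$ is balanced.

\subsection{Absolute classes}

On $g_{-t_j}M$ the loops $\vartheta_\beta(n_j)$ have length at most $C+2$, and they span $H_1(M,\R)$. Over $U$, only finitely many integral classes contain such short loops. Hence, for $\chi\in H(\pi)\cong H^1(M,\R)$, the norm $\|\chi(n_j)\|$ is comparable with the norm of $\chi$ at $g_{-t_j}M$. By Lemma~\ref{lem:crit}, $H(\pi)$ has a basis $e_1,\dots,e_{2g}$ whose exponents $\nu(e_i)$ are the numbers $\pm\mu_1,\dots,\pm\mu_g$.

The matrices $B(0,n)^{-1}$ map $H(\pi)$ onto finitely many rational subspaces and identify their integer lattices. So the volume spanned by the $e_i(n)$ is bounded below. By Cramer's rule, uniformly for $e=\sum_ix_ie_i\in H(\pi)$,
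\begin{equation}\label{eq:cramer}
|x_i|\prec N_n^{-\nu(e_i)}\|e(n)\|.
\end{equation}

\subsection{Relative classes}

We use the correction method of \cite{MMY1} and \cite[\S6.3]{MUY}, allowing zero exponents. Let $\upsilon\ne0$ be in the image of $\partial$. For each $n$ choose $z_n\in\RA$ with $\partial z_n=\upsilon$ and $\|z_n(n)\|\le C$. Then $z_{k+1}-z_k$ lies in $H(\pi)$ and is bounded at level $k$. By \eqref{eq:cramer}, it equals $\sum_ix_{i,k}e_i$ with $|x_{i,k}|\prec N_k^{-\nu(e_i)}$. By Lemma~\ref{lem:sum} we can define
\[
z=z_0+\sum_{\nu(e_i)>0}\ \sum_{k\ge0}x_{i,k}\,e_i .
\]
Then $\partial z=\upsilon$ and
\[
z-z_n=\sum_{\nu(e_i)>0}\ \sum_{k\ge n}x_{i,k}\,e_i-\sum_{\nu(e_i)\le0}\ \sum_{k<n}x_{i,k}\,e_i .
\]
By Lemma~\ref{lem:sum}, the coefficient of $e_i$ here is $\prec N_n^{-\nu(e_i)}$. So $\|z(n)\|\prec1$, and \eqref{eq:apriori} gives $\nu(z)=0$. Letting $\upsilon$ run over a basis of the image of $\partial$, we complete $(e_i)$ to a basis of $\RA$ with $s-1$ vectors of exponent zero. The exponents add up to zero, so $(\pi,\tau)$ is regular. \qed

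\end{document}
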